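# Entropy and invariant measures of arbitrary $\mathfrak B$-free systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak B$ be any set of nonzero ideals in the ring of integers of a number field. We determine the ergodic measures, the topological entropy and the measures of maximal entropy of the $\mathfrak B$-free subshift. The entropy equals the difference between the upper and lower Banach densities of the $\mathfrak B$-free integers. Consequently zero entropy is equivalent to unique ergodicity, and over $\mathbb Z$ both Sarnak's Möbius disjointness conjecture and its converse hold for every $\mathfrak B$-free system. Intrinsic ergodicity fails in general: the simplices of measures of maximal entropy are exactly the metrizable Bauer simplices, and each occurs for a minimal system.

## 1. Introduction

Let $K$ be a number field of degree $d$ with ring of integers $\mathcal O$. Ideals and primes are always nonzero. For a set $\mathfrak B$ of ideals put
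$$\mathcal F=\mathcal O\setminus\bigcup_{\mathfrak b\in\mathfrak B}\mathfrak b,\qquad \eta=1_{\mathcal F}\in\{0,1\}^{\mathcal O}.$$
The *$\mathfrak B$-free system* $X_\eta$ is the orbit closure of $\eta$ under the shifts $(S_ny)_k=y_{k+n}$.

Three problems go back to Sarnak's lectures on the square-free system [Sa]; see [DKS, §1.1].

1. Describe the invariant measures of $X_\eta$.
2. Compute the topological entropy $h(X_\eta)$.
3. Decide whether $X_\eta$ is intrinsically ergodic, that is, has a unique measure of maximal entropy.

We solve all three for every $K$ and every $\mathfrak B$.

### 1.1. Previous results

The system $X_\eta$ has a unique minimal subset $X_{\eta^*}$, where $\eta^*$ is a Toeplitz array. For primitive $\mathfrak B$, the array $\eta^*$ is the indicator of the set $\mathcal F^*$ of $(\mathfrak B\cup\mathfrak D)$-free integers, where
$$\mathfrak D=\{\mathfrak d:\ \mathfrak d\,\mathcal C\subseteq\mathfrak B\text{ for some infinite pairwise coprime family }\mathcal C\}.$$
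This is due to Keller [Ke1] for $K=\mathbb Q$, and to Dymek, Kasjan and Kułaga-Przymus [DKK] in general.

For $K=\mathbb Q$ the following was known.

- Peckner [Pe] solved Problems 2 and 3 for the square-free system. All three were solved for Erdős sets (infinite, pairwise coprime, with summable reciprocals) in [ALR, KLW].
- Dymek, Kasjan, Kułaga-Przymus and Lemańczyk [DKKL] solved them for the hereditary closure of $X_\eta$, which is in general a larger system.
- The strongest results for $X_\eta$ itself are those of Dymek, Kułaga-Przymus and Sell [DKS]. **Assuming that $\eta^*$ is a regular Toeplitz sequence**, they described the invariant measures, as conjectured in [Ke1]. Under the same assumption they proved intrinsic ergodicity and showed that zero entropy is equivalent to unique ergodicity. They computed the entropy when $X_{\eta^*}$ is uniquely ergodic. They left open whether zero entropy forces unique ergodicity in the irregular case.
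- For irregular $\eta^*$ there were examples but no general theory. Keller [Ke2] constructed irregular minimal systems of positive entropy, and others that are uniquely ergodic.

For $K\ne\mathbb Q$ and Erdős families, the entropy was computed by Araújo, Dymek and Kułaga-Przymus [ADK], and intrinsic ergodicity was proved by Cellarosi [Ce].

### 1.2. New results

To our knowledge, Theorems A–D are new even for $K=\mathbb Q$.

Logarithms are to base 2. Fix a $\mathbb Z$-basis of $\mathcal O$ (the basis $1$ if $K=\mathbb Q$), and let $F_L$ be the set of elements with all coordinates in $\{1,\dots,L\}$. The Banach densities of $\mathcal F$ are
$$\overline{\rm BD}(\mathcal F)=\lim_{L\to\infty}\max_{n}\frac{|\mathcal F\cap(n+F_L)|}{|F_L|},\qquad \underline{\rm BD}(\mathcal F)=\lim_{L\to\infty}\min_{n}\frac{|\mathcal F\cap(n+F_L)|}{|F_L|}.$$

**Theorem A.** *For every $K$ and $\mathfrak B$,*
$$h(X_\eta)=\overline{\rm BD}(\mathcal F)-\underline{\rm BD}(\mathcal F).$$

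Neither inequality holds for general Toeplitz subshifts; see [Do].

**Theorem B.** *Let $w:\mathcal O\to\mathbb R$ be bounded, with mean zero along $(F_L)$ on every coset of every ideal, and with $\liminf_L |F_L|^{-1}\sum_{n\in F_L}|w(n)|>0$. The following are equivalent.*

1. *$h(X_\eta)=0$.*
2. *$X_\eta$ is uniquely ergodic.*
3. *$\overline{\rm BD}(\mathcal F)=\underline{\rm BD}(\mathcal F)$.*
4. *$|F_L|^{-1}\sum_{n\in F_L}w(n)f(S_ny)\to0$ for all $y\in X_\eta$ and $f\in C(X_\eta)$.*

The Möbius function is such a weight, by the prime number theorem in progressions. Thus **a $\mathfrak B$-free system over $\mathbb Z$ is Möbius disjoint if and only if it has zero entropy.** The "if" part is Sarnak's conjecture for this class. The "only if" part is false for general subshifts [DS].

**Theorem C.** *Fix any number field $K$.*

1. *For every $\mathfrak B$, the ergodic measures of maximal entropy of $X_\eta$ form a compact set.*
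2. *Let $T$ be a nonempty compact metrizable space and let $0<\alpha<1$. There is a set $\mathfrak B$ of square-free ideals such that $X_\eta$ is minimal, $h(X_\eta)=\alpha$, and the set of ergodic measures of maximal entropy is homeomorphic to $T$.*

So the simplices of measures of maximal entropy are exactly the metrizable Bauer simplices. In particular, the intrinsic ergodicity theorem of [DKS] becomes false if its regularity hypothesis is dropped.

These results come from a structure theorem, which we now state. Let $G=\prod_{\mathfrak p}\mathcal O_{\mathfrak p}$ be the profinite completion of $\mathcal O$, with Haar probability measure $m$. Write $\mathfrak a\mid u$ if $u\in\mathfrak aG$, and put
$$M=\bigcup_{\mathfrak b\in\mathfrak B}\mathfrak bG,\qquad W=G\setminus M .$$
For a positive integer $z$, factor each ideal as $\mathfrak b=\mathfrak b_{\le z}\mathfrak b_{>z}$ according to the norms of its prime factors.

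**Definition.** Let $R_r(z)$ be the set of $(u_1,\dots,u_r)\in G^r$ for which there are *witnesses* $\mathfrak b_1,\dots,\mathfrak b_r\in\mathfrak B$, not necessarily distinct, such that
$$(\mathfrak b_i)_{\le z}\mid u_i\ \text{ for all }i,\qquad (\mathfrak b_1)_{>z},\dots,(\mathfrak b_r)_{>z}\ \text{ are pairwise coprime}.$$
Let $R_r$ be the set of tuples that lie in $R_r(z)$ for all large $z$. A Borel set $U\subseteq G$ is **coverable** if $m^r(U^r\setminus R_r)=0$ for every $r\ge1$.

For a Borel set $U\supseteq M$ and $x\in G$, define
$$Y_U(x)=\{y\in\{0,1\}^{\mathcal O}:\ y_n=0\text{ if }x+n\in M,\quad y_n=1\text{ if }x+n\notin U\}.$$
The coordinates $n$ with $x+n\in U\setminus M$ are unconstrained. The set $\Sigma_U=\{(x,y):y\in Y_U(x)\}$ is invariant under the action $(x,y)\mapsto(x+n,S_ny)$.

Let $\rho_U$ be the measure on $\Sigma_U$ obtained by choosing $x$ according to $m$ and filling the unconstrained coordinates with independent fair bits. Let $\mu_U$ be its second marginal.

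**Theorem D.** *For every $K$ and $\mathfrak B$ the following hold.*

1. *An ergodic measure on $\{0,1\}^{\mathcal O}$ is carried by $X_\eta$ if and only if it is the second marginal of an invariant measure carried by $\Sigma_U$ for some coverable $U\supseteq M$.*
2. *The entropy is*
$$h(X_\eta)=\max_{U\text{ coverable}}m(U\cap W)=\lim_{r\to\infty}m^r(R_r\cap W^r)^{1/r}.$$
3. *The map $U\mapsto\mu_U$ is a bijection from the coverable sets $U\supseteq M$ of maximal measure, taken modulo null sets, onto the ergodic measures of maximal entropy.*

The limit in part 2 is also an infimum. Since $R_1=\overline M$, its first term is $m(\partial W)$, the general entropy bound for weak model sets of Huck and Richard [HR].

**Corollary E.** *For primitive $\mathfrak B$,*
$$h(X_\eta)=h(X_{\eta^*})+\overline{\rm BD}(\mathcal F)-\overline{\rm BD}(\mathcal F^*),$$
*and $X_\eta$ and $X_{\eta^*}$ have affinely homeomorphic simplices of measures of maximal entropy. In particular, $X_\eta$ is intrinsically ergodic whenever $h(X_{\eta^*})=0$.*

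This contains the intrinsic ergodicity theorems for $X_\eta$ in [Pe, KLW, DKS, Ce].

### 1.3. Method and conventions

The main idea is to compare translates $x+n_1,\dots,x+n_r$ of one random element of $G$ with $r$ *independent* random elements.

Averaging over the $n_i$ turns the translates into independent elements, and few large common prime factors arise. This attaches a coverable set to each ergodic measure (§3). Conversely, for fixed distinct $n_i$, the law of the valuations of the translates is absolutely continuous with respect to the independent law. So all finite sets of positions selected by a coverable set can be covered (§4).

The use of $G$ and the window $W$ follows [KR, KKL].

We use standard facts about $\mathbb Z^d$-subshifts: the pointwise ergodic theorem, the variational principle, upper semicontinuity of entropy, and the ergodic decomposition of entropy. We also use
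$$\overline{\rm BD}(\mathcal F)=\max_\mu\mu(y_0=1),\qquad \underline{\rm BD}(\mathcal F)=\min_\mu\mu(y_0=1), \tag{1}$$
where $\mu$ ranges over the invariant probability measures on $X_\eta$, or equivalently over the ergodic ones.

## 2. Coverable sets

Write $v(u)=(v_{\mathfrak p}(u))_{\mathfrak p}$ for the vector of valuations of $u\in G$, and let $\lambda=v_*m$. Under $m$ the valuations are independent and almost surely finite, with $m(v_{\mathfrak p}\ge k)=N\mathfrak p^{-k}$. A *residue class* is a set $c+\mathfrak qG$.

Let $A_r(z)\subseteq G^r$ be the set of tuples in which no prime of norm $>z$ divides two entries. These sets increase with $z$, and
$$m^r(G^r\setminus A_r(z))\le\binom r2\varepsilon(z),\qquad \varepsilon(z):=\sum_{N\mathfrak p>z}N\mathfrak p^{-2}\longrightarrow0 .$$

We record four elementary properties.

**(R1)** Membership in $R_r$ depends only on the valuations of the entries. It is preserved on increasing valuations, permuting entries or deleting entries.

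**(R2)** $M^r\subseteq R_r$ and $R_r\times M\subseteq R_{r+1}$. Indeed, if $\mathfrak b\mid u$, then $\mathfrak b$ is a witness for $u$, and $\mathfrak b_{>z}=\mathcal O$ for large $z$.

**(R3)** $R_r(z)$ and its complement are finite disjoint unions of products of residue classes. Indeed, $R_r(z)$ is a union of sets $\prod_i\mathfrak a_iG$ with the $\mathfrak a_i$ composed of primes of norm $\le z$. Finitely many of these suffice, because every subset of $\mathbb N_0^k$ has finitely many minimal elements (Dickson's lemma).

**(R4)** If $z\le z'$, then $R_r(z')\cap A_r(z)\subseteq R_r(z)$. The same witnesses work, since a prime with norm in $(z,z']$ dividing $\mathfrak b_i$ and $\mathfrak b_j$ would divide $u_i$ and $u_j$. In particular, $R_r\cap A_r(z)\subseteq R_r(z)$.

For a Borel function $f:G\to[0,1]$ put
$$\Delta_{r,z}(f)=\int_{G^r\setminus R_r(z)}f(u_1)\cdots f(u_r)\,dm^r .$$

**Lemma 2.1.** *If $\{f>0\}$ is coverable, then $\Delta_{r,z}(f)\le\binom r2\varepsilon(z)$ for all $r,z$. Conversely, if $\Delta_{r,z}(f)\to0$ as $z\to\infty$ for every $r$, then $\{f>0\}$ is coverable.*

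*Proof.* The first claim follows from (R4). For the second, Fatou's lemma shows that almost every tuple in $\{f>0\}^r$ lies in $R_r(z')$ for infinitely many $z'$. Almost every tuple also lies in $A_r(z)$ for all large $z$. A tuple with both properties lies in $R_r$, by (R4). ∎

Call $U\subseteq G$ *increasing* if $U=v^{-1}(V)$ for a Borel set $V$ such that $V+v(\mathfrak a)\subseteq V$ for every ideal $\mathfrak a$. The set $M$ is increasing.

**Lemma 2.2.** *Every coverable set is contained, up to a null set, in an increasing coverable set that contains $M$.*

*Proof.* Let $U$ be coverable, and let $V$ be the set where the density of $v_*(m|_U)$ with respect to $\lambda$ is positive. Then $U\subseteq v^{-1}(V)$ up to a null set. The measures $\lambda|_V$ and $v_*(m|_U)$ are equivalent, so $v^{-1}(V)$ is coverable by (R1).

Translation by $v(\mathfrak a)$ multiplies $\lambda$-measure by $1/N\mathfrak a$. Hence, by (R1), for any ideals $\mathfrak a_1,\dots,\mathfrak a_r$, almost every tuple with valuations in $\prod_i(V+v(\mathfrak a_i))$ lies in $R_r$. There are countably many ideals, so $v^{-1}\big(\bigcup_{\mathfrak a}(V+v(\mathfrak a))\big)$ is coverable. By (R1) and (R2), so is its union with $M$. ∎

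Let $\beta$ be the supremum of the measures of coverable sets. Let $\mathcal U$ be the space of coverable sets of measure $\beta$, modulo null sets, with the metric $m(U\triangle U')$.

**Lemma 2.3.** *Every sequence of coverable sets $U_k$ with $m(U_k)\to\beta$ has a subsequence converging to an element of $\mathcal U$. Thus $\mathcal U$ is nonempty and compact. Each element of $\mathcal U$ has an increasing representative containing $M$.*

*Proof.* Pass to a subsequence along which $1_{U_k}\to f$ weak-$*$ in $L^\infty(m)$, with $0\le f\le 1$. By (R3), $\Delta_{r,z}(1_{U_k})\to\Delta_{r,z}(f)$. The two halves of Lemma 2.1 now show that $U=\{f>0\}$ is coverable. Therefore
$$\beta=\int f\,dm\le m(U)\le\beta ,$$
so $f=1_U$ almost everywhere. It follows that
$$m(U_k\triangle U)=m(U_k)+m(U)-2m(U_k\cap U)\to0.$$
The last assertion follows from Lemma 2.2 and maximality. ∎

We always use such representatives for elements of $\mathcal U$.

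## 3. From invariant measures to coverable sets

Define $\varphi(x)_n=1_W(x+n)$. The *Mirsky measure* is $\nu=\varphi_*m$.

Let $\widehat X$ be the closure of $\{(n,S_n\eta):n\in\mathcal O\}$ in $G\times\{0,1\}^{\mathcal O}$. It projects onto $X_\eta$. Every invariant measure $\mu$ on $X_\eta$ therefore lifts to an invariant measure on $\widehat X$, which can be chosen ergodic if $\mu$ is ergodic. The first marginal of any invariant measure on $G\times\{0,1\}^{\mathcal O}$ is $m$, because $\mathcal O$ is dense in $G$.

Since $W$ is closed, $y\le\varphi(x)$ for all $(x,y)\in\widehat X$. Hence every invariant measure $\mu$ on $X_\eta$ satisfies
$$\mu(y_0=1)\le m(W),\quad\text{with equality only if }\mu=\nu. \tag{2}$$

**Proposition 3.1.** *Every ergodic measure $\rho$ on $\widehat X$ is carried by $\Sigma_U$ for some coverable $U\supseteq M$.*

*Proof.* Let $f(x)=\rho(y_0=0\mid x)$. We may take $f=1$ on $M$. Put $U=\{f>0\}$. By invariance, $\rho$ is carried by $\Sigma_U$. We must show that $U$ is coverable.

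*Step 1. If $(x,y)\in\widehat X$ and $n_1,\dots,n_r$ are distinct zeros of $y$, then $(x+n_1,\dots,x+n_r)\in R_r$.*

Let $z$ be at least the norm of every prime dividing one of the differences $n_i-n_j$, $i\neq j$. Choose $n\in\mathcal O$ with $(n,S_n\eta)$ so close to $(x,y)$ that, for each $i$:

- $n+n_i$ lies in some $\mathfrak b_i\in\mathfrak B$;
- $v_{\mathfrak p}(n+n_i)\le v_{\mathfrak p}(x+n_i)$ whenever $N\mathfrak p\le z$.

Then $(\mathfrak b_i)_{\le z}\mid x+n_i$. A common prime factor of $\mathfrak b_i$ and $\mathfrak b_j$ divides $n_i-n_j$, so its norm is at most $z$. Thus the tuple lies in $R_r(z)$ for every such $z$.

*Step 2. Large common prime factors are rare.*

Call $(n,n')\in F_L^2$ *bad for $x$* if $n=n'$, or if some prime of norm $>z$ divides both $x+n$ and $x+n'$. Let $b_L(x)$ be the proportion of bad pairs.

Let $\|\cdot\|$ be the maximum norm in the fixed basis. A nonzero $a\in\mathfrak p$ satisfies $N\mathfrak p\le|N_{K/\mathbb Q}(a)|\le C\|a\|^d$. So the points of $\mathfrak p$ are $\delta$-separated, where $\delta=(N\mathfrak p/C)^{1/d}$. The number of nonzero $a\in\mathfrak p$ with $\|a\|\le L$ is zero if $\delta>L$, and at most $(3L/\delta)^d$ otherwise. In both cases it is at most $C'L^d/N\mathfrak p$, with $C'$ independent of $\mathfrak p$ and $L$.

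The probability that $\mathfrak p$ divides both $x+n$ and $x+n'$ is $1/N\mathfrak p$ if $n-n'\in\mathfrak p$, and zero otherwise. Summing over $\mathfrak p$ gives
$$\int b_L\,dm\le L^{-d}+C'\varepsilon(z).$$

*Step 3.* Let $\Gamma_L(x,y)$ be the proportion of $(n_1,\dots,n_r)\in F_L^r$ such that
$$y_{n_1}=\dots=y_{n_r}=0\quad\text{and}\quad(x+n_1,\dots,x+n_r)\notin R_r(z).$$
By Step 1 and (R4), each such tuple contains a bad pair. Hence $\Gamma_L(x,y)\le\binom r2b_L(x)$ on $\widehat X$.

For every residue class $Q$, the ergodic theorem gives
$$\frac1{|F_L|}\sum_{n\in F_L}1_Q(x+n)(1-y_n)\to\int_Qf\,dm\qquad\rho\text{-a.e.}$$
By (R3) it follows that $\Gamma_L\to\Delta_{r,z}(f)$ almost everywhere. Bounded convergence and Step 2 give
$$\Delta_{r,z}(f)\le\binom r2C'\varepsilon(z).$$
By Lemma 2.1, $U$ is coverable. ∎

## 4. From coverable sets to points of $X_\eta$

We first need a form of the Davenport–Erdős theorem [DE] for elements of $\mathcal O$. For $K=\mathbb Q$ the next lemma is known [DKKL]. For the Davenport–Erdős theorem for ideals, see [Hu].

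**Lemma 4.1.** *The Mirsky measure is carried by $X_\eta$, and $\overline{\rm BD}(\mathcal F)=m(W)$.*

*Proof.* For finite $\mathfrak S\subseteq\mathfrak B$, put $M_{\mathfrak S}=\bigcup_{\mathfrak b\in\mathfrak S}\mathfrak bG$ and $\delta=m(M\setminus M_{\mathfrak S})$. We can make $\delta$ arbitrarily small. Let $\mathcal E$ be the set of ideals divisible by a member of $\mathfrak B$ but by no member of $\mathfrak S$. Let $e(t)$ be the number of ideals in $\mathcal E$ of norm at most $t$.

For $s>1$, choose a random ideal $\mathfrak a$ with probability $P_s(\mathfrak a)=N\mathfrak a^{-s}/\zeta_K(s)$. Its valuations are independent, and $P_s(v_{\mathfrak p}\ge k)=N\mathfrak p^{-ks}\le N\mathfrak p^{-k}$. So $\mathfrak a$ can be coupled with a Haar-random $u\in G$ in such a way that $\mathfrak a\mid u$.

The probability that a member of $\mathfrak B$ divides $\mathfrak a$ is therefore at most $m(M)$. The probability that a member of $\mathfrak S$ divides $\mathfrak a$ tends to $m(M_{\mathfrak S})$ as $s\downarrow1$. Thus $\limsup_{s\downarrow1}P_s(\mathcal E)\le\delta$. Since $\zeta_K(s)P_s(\mathcal E)=s\int_1^\infty e(t)t^{-s-1}dt$, we get
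$$\liminf_{t\to\infty}e(t)/t\le\kappa\delta,$$
where $\kappa$ is the residue of $\zeta_K$ at $1$.

Fix a small closed ball $\Omega$ about $1$ in $K\otimes\mathbb R$, consisting of invertible elements whose field norm is at most $2$ in absolute value. The sets $\Phi_t=t\Omega\cap\mathcal O$ form a Følner family, with $|\Phi_t|\sim ct^d$ for some $c>0$.

If two elements of $\Phi_t$ generate the same ideal, their ratio lies in the finite set $\mathcal O\cap\Omega\Omega^{-1}$. Let $C$ be the size of this set. Then
$$|\Phi_t\setminus\mathcal F|\le(m(M_{\mathfrak S})+o(1))|\Phi_t|+C\,e(2t^d).$$
Hence $\liminf_t|\Phi_t\setminus\mathcal F|/|\Phi_t|\le m(M)+2C\kappa\delta/c$. As $\delta$ is arbitrary,
$$\limsup_{t\to\infty}\frac{|\Phi_t\cap\mathcal F|}{|\Phi_t|}\ge m(W).$$

Some limit $\mu$ of the empirical measures of $\eta$ along $\Phi_t$ is therefore an invariant measure on $X_\eta$ with $\mu(y_0=1)\ge m(W)$. Both claims follow from (1) and (2). ∎

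The next lemma is an instance of Kakutani's criterion for product measures [Ka]. We give the direct argument.

**Lemma 4.2.** *Let $n_1,\dots,n_r\in\mathcal O$ be distinct, and let $x$ have law $m$. The law of $(v(x+n_1),\dots,v(x+n_r))$ is absolutely continuous with respect to $\lambda^r$.*

*Proof.* Both laws are products over primes of measures on the countable set $\mathbb N_0^r$. The local factors of $\lambda^r$ have full support. So at each $\mathfrak p$ the first law has a density $g_{\mathfrak p}$ with respect to the second.

Discard the finitely many primes dividing some $n_i-n_j$, $i\ne j$. A remaining prime, of norm $q$, divides at most one of the $x+n_i$. Consequently:

- at the zero vector, $g_{\mathfrak p}=(1-r/q)(1-1/q)^{-r}=1+O_r(q^{-2})$;
- on vectors with exactly one nonzero entry, $g_{\mathfrak p}=(1-1/q)^{1-r}=1+O_r(q^{-1})$;
- on all other vectors $g_{\mathfrak p}=0$, and these have total reference measure $O_r(q^{-2})$.

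So $\int g_{\mathfrak p}^2=1+\int(g_{\mathfrak p}-1)^2=1+O_r(q^{-2})$. The partial products of the $g_{\mathfrak p}$ over the remaining primes form a martingale bounded in $L^2$. Its limit is a density for the product law over those primes. ∎

**Proposition 4.3.** *If $U\supseteq M$ is coverable, then $Y_U(x)\subseteq\operatorname{supp}\nu\subseteq X_\eta$ for $m$-almost every $x$.*

*Proof.* By Lemma 2.2 we may assume that $U$ is increasing. For finite $J\subset\mathcal O$ let $W_J=\bigcap_{j\in J}(W-j)$, with $W_\emptyset=G$. Almost every $x$ has the following two properties.

(a) If $I\subset\mathcal O$ is finite and nonempty, and $x+I\subseteq U$, then $(x+i)_{i\in I}\in R_{|I|}$.

(b) If $J\subset\mathcal O$ is finite and $x\in W_J$, then every neighbourhood of $x$ meets $W_J$ in positive measure.

Property (a) follows from Lemma 4.2, because $U^r\setminus R_r$ is a null set determined by valuations. Property (b) holds because almost every point of $W_J$ lies in the support of $m|_{W_J}$.

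Fix such an $x$, a point $y\in Y_U(x)$, and a finite set $F\subset\mathcal O$. Let $I$ and $J$ be the sets of zeros and ones of $y$ in $F$. Then $x+I\subseteq U$ and $x\in W_J$.

Choose $z$ at least the norm of every prime dividing a nonzero difference of elements of $F$. By (a), we may also require that $(x+i)_{i\in I}\in R_{|I|}(z)$, with witnesses $\mathfrak b_i$. (If $I$ is empty, no witnesses are needed.) By (b), the compact set
$$A=\{x'\in W_J:\ (\mathfrak b_i)_{\le z}\mid x'+i\text{ for all }i\in I\}$$
has positive measure.

Let $Q$ be the finite set of primes dividing $\prod_{i\in I}(\mathfrak b_i)_{>z}$. Let $A'$ be the set of $x''\in G$ that agree outside $Q$ with some $x'\in A$ and satisfy
$$(\mathfrak b_i)_{>z}\mid x''+i\qquad\text{for all }i\in I.$$
These congruences have pairwise coprime moduli, so they define a nonempty open subset of $\prod_{\mathfrak p\in Q}\mathcal O_{\mathfrak p}$. The set $A'$ is the product of this open set with the projection of $A$ to the other coordinates. Hence $m(A')>0$.

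Let $x''\in A'$ come from $x'\in A$. For $i\in I$ we have $\mathfrak b_i\mid x''+i$, so $\varphi(x'')_i=0$.

Now let $j\in J$. Each $\mathfrak p\in Q$ divides some $x''+i$ with $i\in I$, and does not divide $i-j$. So it does not divide $x''+j$. Therefore $v(x''+j)\le v(x'+j)$ coordinatewise. Since $x'+j\in W$, we get $x''+j\in W$.

Thus $\varphi(x'')|_F=y|_F$ for all $x''\in A'$, and the cylinder of $y|_F$ has positive Mirsky measure. So $y\in\operatorname{supp}\nu$, which is contained in $X_\eta$ by Lemma 4.1. ∎

Propositions 3.1 and 4.3 prove **Theorem D(1)**.

## 5. Entropy

The following computation is standard; compare [KLW, Ce].

**Lemma 5.1.** *Let $U\supseteq M$ be Borel. Let $\rho$ be an invariant measure carried by $\Sigma_U$, with second marginal $\mu$. Then $h(\mu)\le m(U\setminus M)$, with equality if and only if $\rho=\rho_U$. The measure $\rho_U$ is ergodic.*

*Proof.* The rotation on $G$ has zero entropy, so $h(\mu)=h(\rho)$. The Abramov–Rokhlin formula [WZ] and subadditivity give
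$$h(\mu)=\inf_L\frac1{|F_L|}H_\rho\big(y|_{F_L}\,\big|\,x\big).$$
Given $x$, the pattern $y|_{F_L}$ has at most $2^{k(x)}$ possible values, where $k(x)=\#\{n\in F_L:x+n\in U\setminus M\}$. Hence
$$H_\rho\big(y|_{F_L}\,\big|\,x\big)\le\int k\,dm=|F_L|\,m(U\setminus M).$$
Equality holds exactly when the conditional law is almost surely uniform on these patterns. By invariance, equality for all $L$ is equivalent to $\rho=\rho_U$.

Finally, $\rho_U$ is a factor of the product of an ergodic rotation and a Bernoulli action, so it is ergodic. ∎

Propositions 3.1 and 4.3, Lemmas 2.3 and 5.1, and the variational principle give
$$h(X_\eta)=\beta-m(M)=\max_{U\text{ coverable}}m(U\cap W). \tag{3}$$
They also show that
$$\text{the ergodic measures of maximal entropy are exactly the }\mu_U,\quad U\in\mathcal U. \tag{4}$$

**Proof of Theorem A.** By Proposition 3.1, each ergodic measure $\mu$ on $X_\eta$ satisfies $\mu(y_0=0)\le\beta$. Conversely, take $U\in\mathcal U$. The law of $(1_{G\setminus U}(x+n))_n$ is invariant, is carried by $X_\eta$ by Proposition 4.3, and gives $\{y_0=0\}$ measure $\beta$. By (1),
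$$\underline{\rm BD}(\mathcal F)=1-\beta .$$
Lemma 4.1 gives $\overline{\rm BD}(\mathcal F)=1-m(M)$. Now apply (3). ∎

**Proof of Theorem D(2).** The first equality is (3). Put $a_r=m^r(R_r\cap W^r)$. By (R1), $a_{r+s}\le a_ra_s$, so
$$\gamma=\lim_r a_r^{1/r}=\inf_r a_r^{1/r}$$
exists. Clearly $\gamma\ge m(U\cap W)$ for every coverable $U$. Assuming $\gamma>0$, we construct a coverable subset of $W$ of measure at least $\gamma$.

Let $P_r$ be $m^r$ conditioned on $R_r\cap W^r$. This measure is symmetric. Its $k$-coordinate marginal $P_{r,k}$ is carried by $R_k\cap W^k$. Relative entropy $D$ with respect to a product measure is superadditive, so
$$\lfloor r/k\rfloor\,D(P_{r,k}\,\|\,m^k)\le D(P_r\,\|\,m^r)=\log(1/a_r)\le r\log(1/\gamma).$$

For fixed $k$, the densities of the $P_{r,k}$ are therefore uniformly integrable. Along a subsequence of $r$ they converge weakly in $L^1$, for every $k$. The limits $Q_k$ are the marginals of an exchangeable law on $G^{\mathbb N}$. By weak convergence and lower semicontinuity of $D$,
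$$Q_k(R_k\cap W^k)=1,\qquad D(Q_k\,\|\,m^k)\le k\log(1/\gamma).$$

By de Finetti's theorem, $Q_k=\int\pi^k\,d\Theta(\pi)$ for some law $\Theta$ on probability measures on $G$. For $\Theta$-almost every $\pi$ we have $\pi^k(R_k\cap W^k)=1$ for all $k$.

Let $\xi$ be the partition of $G$ into residue classes modulo an ideal $\mathfrak q$. Then
$$D(Q_k\,\|\,m^k)\ge k\log N\mathfrak q-H_{Q_k}(\xi^k).$$
The ergodic decomposition of entropy gives $k^{-1}H_{Q_k}(\xi^k)\to\int H_\pi(\xi)\,d\Theta$. Hence
$$\int\big(\log N\mathfrak q-H_\pi(\xi)\big)\,d\Theta(\pi)\le\log(1/\gamma).$$
Take $\mathfrak q=j!\,\mathcal O$ and let $j\to\infty$. The integrand increases to $D(\pi\,\|\,m)$.

So there is a $\pi$ with $D(\pi\,\|\,m)\le\log(1/\gamma)$ and $\pi^k(R_k\cap W^k)=1$ for all $k$. Write $\pi=f\,m$. The set $U=\{f>0\}$ is coverable and is contained in $W$ up to a null set. Jensen's inequality gives $D(\pi\,\|\,m)\ge\log(1/m(U))$, so $m(U)\ge\gamma$. ∎

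## 6. Zero entropy and Möbius disjointness

**Proof of Theorem B.** Conditions 1 and 3 are equivalent by Theorem A. Condition 2 implies condition 3 by (1). Under condition 3, every invariant measure has $\mu(y_0=1)=m(W)$ by Lemma 4.1, and so equals $\nu$ by (2). This gives condition 2.

*Condition 3 implies condition 4.* We use periodic approximation, as is usual for regular Toeplitz sequences (see [DoK]). Let $y\in X_\eta$, and choose $x$ with $(x,y)\in\widehat X$. For finite $\mathfrak S\subseteq\mathfrak B$, the array $y'_n=1_{G\setminus M_{\mathfrak S}}(x+n)$ is periodic modulo an ideal, and $y\le y'$.

The ones of $y$ have density $m(W)$, by condition 3. The ones of $y'$ have density $1-m(M_{\mathfrak S})$. So $y$ and $y'$ differ on a set of density $m(M\setminus M_{\mathfrak S})$, which can be made arbitrarily small.

If $f$ depends on finitely many coordinates, then $f(S_ny)$ agrees with the periodic function $f(S_ny')$ outside a set of arbitrarily small upper density. The weight $w$ is bounded and orthogonal to periodic functions, so the averages in condition 4 tend to zero. Such $f$ are dense in $C(X_\eta)$.

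*Condition 4 implies condition 1.* Take $U\in\mathcal U$. Define $y^\pm\in Y_U(x)$ by setting, at each unconstrained coordinate, $y^\pm_n=1$ if $\pm w(n)>0$ and $y_n^\pm=0$ otherwise. For almost every $x$, both points lie in $X_\eta$ by Proposition 4.3. Condition 4 then gives
$$\frac1{|F_L|}\sum_{n\in F_L}|w(n)|\,1_{U\setminus M}(x+n)=\frac1{|F_L|}\sum_{n\in F_L}w(n)(y_n^+-y_n^-)\longrightarrow0 .$$
Integrating over $x$, we get $m(U\setminus M)\cdot|F_L|^{-1}\sum_{n\in F_L}|w(n)|\to0$. Hence $h(X_\eta)=m(U\setminus M)=0$. ∎

## 7. Measures of maximal entropy

**Proposition 7.1.** *The map $U\mapsto\mu_U$ is a homeomorphism from $\mathcal U$ onto the set of ergodic measures of maximal entropy.*

*Proof.* The map is onto by (4). Couple $\mu_U$ and $\mu_{U'}$ by using the same $x$ and the same fair bits. Their values on a cylinder supported on $F$ then differ by at most $|F|\,m(U\triangle U')$, so the map is continuous. Since $\mathcal U$ is compact, it remains to prove injectivity.

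Let $U\in\mathcal U$ and put $g=\frac12(1_M+1_U)$, so that $g(x)=\rho_U(y_0=0\mid x)$. Fix an ideal $\mathfrak q$. We claim that, among the residue classes modulo $\mathfrak q$, the integral of $g$ is largest on $\mathfrak qG$.

Any class can be written as $c+\mathfrak qG$, where at each prime either $c_{\mathfrak p}=0$ or $v_{\mathfrak p}(c)<v_{\mathfrak p}(\mathfrak q)$. For almost every $u\in\mathfrak qG$ we then have $v(u)=v(c+u)+v(\mathfrak a)$ for some ideal $\mathfrak a$. Both $M$ and $U$ are increasing, so $g(c+u)\le g(u)$. This proves the claim.

By the ergodic theorem, for $\rho_U$-almost every $(x,y)$ and every $a\in\mathcal O$, the set $\{n\in a+\mathfrak q:y_n=0\}$ has density $\int_{x+a+\mathfrak qG}g\,dm$. The maximum of these densities over $a$ is a function of $y$ alone, and by the claim it equals $\int_{\mathfrak qG}g\,dm$.

So $\mu_U$ determines $m(U\cap\mathfrak qG)$ for every $\mathfrak q$. The sets $\mathfrak qG$ are closed under finite intersections and generate the $\sigma$-algebra of the valuations, to which $U$ belongs. Hence $\mu_U$ determines $U$ up to a null set. ∎

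This proves **Theorem D(3)** and **Theorem C(1)**. By ergodic decomposition, the simplex of measures of maximal entropy is affinely homeomorphic to the simplex of probability measures on $\mathcal U$.

**Proof of Corollary E.** The families $\mathfrak B$ and $\mathfrak B\cup\mathfrak D$ have the same sets $R_r(z)$. Indeed, a witness $\mathfrak d\in\mathfrak D$ can be replaced by $\mathfrak d\mathfrak c\in\mathfrak B$, where $\mathfrak c$ is coprime to all current witnesses and to all primes of norm $\le z$. We make these replacements one at a time.

The two families therefore have the same $\beta$ and the same $\mathcal U$. The corollary follows from (3), Lemma 4.1, Proposition 7.1 and Theorem B. ∎

## 8. Minimal systems with prescribed measures of maximal entropy

We prove Theorem C(2). The use of large finite sets of primes, each meeting almost every integer, comes from the irregular examples of [KKL, Ke2]. The new ingredient is a grid of such sets. Parallel slices of the grid give coprime ideals, while slices in different directions do not. Hence only one direction can be used to cover many nearby integers.

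Partition the primes into sets $\mathcal P_1,\mathcal P_2,\mathcal P_3$, each with $\sum1/N\mathfrak p=\infty$. Embed $T$ in $[0,1]^{\mathbb N}$.

### Step 1. The grids

A *type of level $k$* is a set of square-free ideals composed of primes from $\mathcal P_1\cup\mathcal P_2$ of norm $\le k$. Let $\mathcal T_k$ be the finite set of all such types.

Choose integers $1=z_1<z_2<\cdots$. For each $k\ge1$ and each map $\omega:\mathcal T_k\to\{1,\dots,k\}$, choose a nonempty finite set $C_{k,\omega}\subset\mathcal P_3$, called a *cell of level $k$*. We require the following:

- the cells are pairwise disjoint;
- the primes in cells of level $k$ have norms in $(z_k,z_{k+1}]$;
- $2\sum_{C}\prod_{\mathfrak p\in C}(1-1/N\mathfrak p)<1-\alpha$, where the sum is over all cells.

These choices can be made level by level, since $\sum_{\mathfrak p\in\mathcal P_3}1/N\mathfrak p=\infty$.

Let $E\subseteq G$ be the closed set of elements divisible by at least one prime of every cell. Let $E'\subseteq E$ consist of those elements that are, in addition, not divisible by all the primes of any cell. Since $1/N\mathfrak p\le1-1/N\mathfrak p$, the third requirement gives $m(E')>\alpha$. Put
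$$a=\alpha/m(E')\in(0,1).$$

A *$k$-transversal* is a product of one prime from each cell of level $\le k$. The only $0$-transversal is $\mathcal O$. For $\tau\in\mathcal T_k$ and $1\le i\le k$, define
$$\mathfrak l_{k,\tau,i}=\prod_{\omega:\ \omega(\tau)=i}\ \prod_{\mathfrak p\in C_{k,\omega}}\mathfrak p .$$
For fixed $\tau$, the ideals $\mathfrak l_{k,\tau,1},\dots,\mathfrak l_{k,\tau,k}$ are pairwise coprime. For $\tau\ne\tau'$, the ideals $\mathfrak l_{k,\tau,i}$ and $\mathfrak l_{k,\tau',i'}$ always have a whole cell of prime factors in common.

### Step 2. A family of sets of equal measure

For $j=1,2$, enumerate $\mathcal P_j=\{\mathfrak p_1,\mathfrak p_2,\dots\}$ and consider the continuous function $u\mapsto\sum_{i:\,\mathfrak p_i\mid u}3^{-i}$. Its law has no atoms, because each divisibility pattern has probability at most $\prod_i(1-1/N\mathfrak p_i)=0$. Compose it with its distribution function to obtain $\theta_j:G\to[0,1]$.

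The functions $\theta_1,\theta_2$ are continuous, independent and uniformly distributed. Each is nondecreasing in the set of prime divisors of $u$.

Put $c=\min(a,1-a)$. For $t=(t_j)_{j\ge 1}\in T$ and $0\le s\le1$ define
$$\psi_t(s)=1-a+c\Big(1-2s+\sum_{j\ge1}2^{-j}t_j\frac{\sin2\pi js}{2\pi j}\Big).$$
Each $\psi_t$ is decreasing, takes values in $[0,1]$, and has integral $1-a$. The map $t\mapsto\psi_t$ is injective and is continuous in the uniform norm. Let
$$V_t=\{u\in G:\ \theta_2(u)\ge\psi_t(\theta_1(u))\}.$$
Then
$$m(V_t)=a,\qquad m(V_t\triangle V_{t'})=\int_0^1|\psi_t-\psi_{t'}|\,ds, \tag{5}$$
and the set $\{(t,u):u\in V_t\}$ is closed in $T\times G$.

Let $\mathfrak r_k(u)$ be the product of the primes in $\mathcal P_1\cup\mathcal P_2$ of norm $\le k$ that divide $u$. Put
$$\tau_k(t)=\{\mathfrak r_k(u):u\in V_t\}\in\mathcal T_k .$$
Let $u^{(j)}$ be obtained from $u$ by replacing its coordinates at all primes of norm $>j$ by zero. Then $u^{(j)}\to u$ as $j\to\infty$, and
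$$j\le k,\quad\mathfrak r\in\tau_k(t),\quad\mathfrak r_{\le j}\mid u\quad\Longrightarrow\quad u^{(j)}\in V_t. \tag{6}$$
Indeed, $\mathfrak r=\mathfrak r_k(u')$ for some $u'\in V_t$, and every prime of $\mathcal P_1\cup\mathcal P_2$ that divides $u'$ also divides $u^{(j)}$.

### Step 3. The set $\mathfrak B$

For every $k\ge1$, put into $\mathfrak B$ the following ideals, said to be *of level $k$*.

**(I)** The products $\mathfrak r\,\mathfrak e\,\mathfrak l_{k,\tau,i}$, where $\tau=\tau_k(t)$ for some $t\in T$, $\mathfrak r\in\tau$, $\mathfrak e$ is a $(k-1)$-transversal, and $1\le i\le k$.

**(II)** The least common multiples of a $k$-transversal and all the primes of one cell of level $k$.

An ideal of level $k$ is square-free, and its prime factors have norm $\le z_{k+1}$. It is divisible by all the primes of some cell of level $k$, and by some prime of every cell of lower level. An ideal of kind (II) is also divisible by some prime of every cell of level $k$. With Step 1, this gives the key property:

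**(∗)** *If two members of $\mathfrak B$, possibly equal, have levels $k\le k'$ and share no prime from a cell of level $k$, then $k=k'$ and both are of kind (I) with the same type $\tau$.*

Every element of $M$ is divisible by all the primes of some cell. Conversely, every element of $E\setminus E'$ is divisible by an ideal of kind (II). Hence
$$E\setminus M=E'. \tag{7}$$

### Step 4. The system is minimal

If $\eta_n=0$, then $n$ lies in some $\mathfrak b\in\mathfrak B$, and $\eta$ vanishes on $n+\mathfrak b$.

If $\eta_n=1$, then $n\ne0$. So some cell $C$, say of level $k$, contains no prime dividing $n$. Let $\mathfrak q$ be the product of all primes of norm $\le z_{k+1}$. No element of $n+\mathfrak q$ is divisible by an ideal of level $\le k$, since these ideals divide $\mathfrak q$ and do not divide $n$. No element of $n+\mathfrak q$ is divisible by an ideal of higher level, since these have a prime factor in $C$. So $\eta=1$ on $n+\mathfrak q$.

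Thus $\eta$ is a Toeplitz array, and $X_\eta$ is minimal.

### Step 5. Each set $E\cap V_t$ is coverable

Let $(u_1,\dots,u_r)\in(E\cap V_t)^r\cap A_r(z)$, and take $k\ge\max(r,z)$. Choose $(k-1)$-transversals $\mathfrak e_i\mid u_i$, and set
$$\mathfrak b_i=\mathfrak r_k(u_i)\,\mathfrak e_i\,\mathfrak l_{k,\tau_k(t),i}\in\mathfrak B .$$
The factor $\mathfrak r_k(u_i)\mathfrak e_i$ divides $u_i$, and the primes of the last factor have norm $>z_k\ge z$. Hence $(\mathfrak b_i)_{\le z}\mid u_i$.

Since the tuple lies in $A_r(z)$, no two of the ideals $\mathfrak r_k(u_i)\mathfrak e_i$ share a prime of norm $>z$. The ideals $\mathfrak l_{k,\tau_k(t),i}$ are coprime to all of these and to each other. So the tuple lies in $R_r(z)$.

Almost every tuple lies in $A_r(z)$ for all large $z$. Hence $E\cap V_t$ is coverable.

### Step 6. Every coverable set lies in some $M\cup(E\cap V_t)$, up to a null set

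We first show that, for $r\ge2$,
$$R_r\cap W^r\subseteq\bigcup_{t\in T}(E\cap V_t)^r. \tag{8}$$

Let $(u_1,\dots,u_r)\in R_r\cap W^r$. For large $j$, choose witnesses $\mathfrak b_1,\dots,\mathfrak b_r$ for $z=z_j$. If $\mathfrak b_i$ had level $<j$, it would equal $(\mathfrak b_i)_{\le z_j}$ and so would divide $u_i$. This is impossible because $u_i\in W$. So all the witnesses have level $\ge j$.

The primes in cells of level $\ge j$ have norm $>z_j$, so no two witnesses share such a prime. By (∗), all the witnesses are of kind (I), with a common level $k\ge j$ and a common type $\tau_k(t^{j})$ for some $t^j\in T$.

Now use $(\mathfrak b_i)_{\le z_j}\mid u_i$. It shows that each $u_i$ is divisible by a $(j-1)$-transversal. Since $z_j\ge j$, it also shows, by (6), that $u_i^{(j)}\in V_{t^j}$.

Let $j\to\infty$ along a subsequence on which $t^j$ converges to some $t\in T$. We obtain $u_i\in E\cap V_t$ for every $i$. This proves (8).

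Let $U$ be coverable. We may assume $m(U\cap W)>0$. Let $Z$ be the support of $m|_{U\cap W}$. The right side of (8) is closed and has full measure for $(m|_{U\cap W})^r$, so it contains $Z^r$.

The closed sets $\{t\in T:u\in E\cap V_t\}$, for $u\in Z$, therefore have the finite intersection property. By compactness they have a common point $t$. Then $Z\subseteq E\cap V_t$, as required.

### Step 7. Conclusion

Put $U_t=M\cup(E\cap V_t)$. These sets are coverable by Step 5 and (R2). By Step 6, every coverable set is contained in one of them up to a null set.

By (7), $U_t\setminus M=E'\cap V_t$. The events $E'$ and $V_t$ are independent, because they depend on disjoint sets of primes. So (5) gives
$$m(U_t\setminus M)=a\,m(E')=\alpha,\qquad m(U_t\triangle U_{t'})=m(E')\int_0^1|\psi_t-\psi_{t'}|\,ds .$$
All the $U_t$ have the same measure. Hence $\mathcal U=\{U_t:t\in T\}$, and $t\mapsto U_t$ is a homeomorphism from $T$ onto $\mathcal U$.

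By (3), $h(X_\eta)=\alpha$. By Proposition 7.1, the ergodic measures of maximal entropy form a space homeomorphic to $T$. This proves Theorem C(2). ∎
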